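\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\begin{flushright}{\bf Q.E.D.}\end{flushright}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sw}{\sigma^w_\lambda}

\begin{document}

\title{{\bf Averages of Schubert varieties, Kostant's harmonic forms, and a Hodge theorem for the Bruhat-Poisson structure on $G/B$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
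\maketitle

\tableofcontents

\section{Introduction and Notation}
\label{sec_intro}

This paper began with the question of whether Poisson geometry describes Kostant's harmonic forms on the whole of a flag manifold, and not only on one Schubert cell at a time.

\bigskip
Let $X=G/B\cong K/T$ be the flag manifold of a complex semi-simple group $G$. To each element $w$ of the Weyl group, Kostant \cite{ko} attached a closed $K$-invariant form $s^w$ of degree $2l(w)$ which represents a multiple of a Schubert class. The manifold $X$ also carries the Bruhat-Poisson structure $\Pi$ \cite{lw,so}. Its symplectic leaves are the Schubert cells $\Sigma_w$, so each cell has a Liouville form $\mu_w$ and a moment map $\phi_w$ for the action of $T$. The main theorem of Lu \cite[Theorem 4.3]{lu} is the identity
\begin{equation}
\label{eq_lu}
s^w|_{\Sigma_w}~=~e^{\la\phi_w,\,2iH_\rho\ra}\mu_w .
\end{equation}
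It concerns the pull-back of $s^w$ to a single cell, and a single direction $\rho$ in the torus.

\bigskip
For $\lambda\in\fh^*$, let $\theta_\lambda$ be the vector field on $X$ generated by $2iH_\lambda$. We call a form or a current $\xi$ {\bf $\lambda$-harmonic} if
\begin{equation}
\label{eq_harm}
d\xi~=~0\qquad\text{and}\qquad d\,i_\Pi\,\xi~=~i_{\theta_\lambda}\xi .
\end{equation}
For $\lambda=\rho$ these are the Poisson harmonic forms of Evens and Lu \cite{el}, whose paper is the closest earlier work. They showed that $s^w$ is $\rho$-harmonic, deduced (\ref{eq_lu}) from this, and restated Kostant's theorem as saying that each class has a unique {\em $K$-invariant} $\rho$-harmonic representative. They also represented the equivariant Schubert classes for the circle defined by $\rho$. The full torus, and the relation with the BGG operators, were left there for future work.

\bigskip
In this paper we determine the $\lambda$ for which a Hodge theorem holds, we prove it with no invariance hypothesis, and we give a global formula for the harmonic forms. Let $X^w$ be the opposite Schubert variety of codimension $l(w)$. Identify $N$ with the big cell $\Sigma_{w_0}$, and put
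\[
c_w(\lambda)=\prod_{\alpha>0,\ w^{-1}\alpha<0}\frac{(\lambda,\alpha)}{\pi},
\qquad
m_\lambda=c_{w_0}(\lambda)\,e^{\la\phi_{w_0},\,2iH_\lambda\ra}\mu_{w_0}.
\]
The results are as follows.

\begin{itemize}
\item
(Theorem \ref{thm_main}) Every de Rham class of $X$ has a smooth $\lambda$-harmonic representative if and only if $\lambda$ is a regular dominant integral weight. In that case the representative of pure type is unique, and for the Schubert class it is the strongly positive form
\[
\sw~=~\int_N n_*[X^w]\;dm_\lambda(n).
\]

\item
(Theorem \ref{thm_cells}) For these $\lambda$, and for {\em every} cell $\Sigma_v$,
\[
\sw|_{\Sigma_v}=\int_N n_*[\Sigma_v\cap X^w]\;dm_\lambda(n),
\qquad
\sw|_{\Sigma_w}=c_w(\lambda)\,e^{\la\phi_w,\,2iH_\lambda\ra}\mu_w .
\]

\item
(Theorem \ref{thm_kostant}) Kostant's form is given on all of $X$ by
\[
c_w(\rho)\,s^w~=~\sigma^w_\rho~=~\int_K k_*[X^w]\;dk .
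\]
Thus it is strongly positive, it satisfies a Crofton formula, and it is obtained from the invariant volume form by BGG operators.

\item
(Theorems \ref{thm_equi} and \ref{thm_dh}) The forms $e^{u\,i_\Pi}\sw$ represent the equivariant Schubert classes for a Zariski dense set of directions in the torus, and so determine the $T$-equivariant ones. For every pair $v\ge w$, the form $\sw$ satisfies a formula of Duistermaat-Heckman type on $\Sigma_v$.
\end{itemize}

Identity (\ref{eq_lu}) is the case $\lambda=\rho$, $v=w$. For regular dominant integral $\lambda$, existence and uniqueness also hold on every $G/P$ (Corollary \ref{cor_gp}). We treat only finite dimensional $G$. When $\lambda$ is not regular dominant integral, we do not determine which individual classes have smooth harmonic representatives.

\bigskip
On a Grassmannian, the positivity of the invariant Schubert forms and their integral geometry are classical; see Stoll \cite{st}. There a class contains only one invariant form, which is no longer so on $G/B$ (Example \ref{exam_sl3}). Our uniqueness proof follows the pattern of Furstenberg's Poisson formula \cite{fu}. The law $m_\lambda$ arises in it as the exit law of a diffusion on $B$, and Chhaibi \cite{ch} has computed an analogous exit law in the totally positive setting. Limits of translates of currents under discrete subgroups of $G$ are studied in \cite{dklz}.

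\bigskip
The averages $\sw$ are introduced in Section \ref{sec_av}, and they are shown to be harmonic in Section \ref{sec_bruhat}. The Hodge theorem is proved in Section \ref{sec_hodge}. Section \ref{sec_kost} contains the applications to Kostant's forms and to equivariant cohomology. The Appendix proves the form of the degeneration of the diagonal that we need.

\bigskip
Our notation is mostly that of \cite{lu}. We take $G$ simply connected, with Cartan subgroup $H=TA$, opposite Borel subgroups $B=HN$ and $B_-=HN_-$, and Iwasawa decomposition $G=KAN$. The Killing form and its dual are written $(\ ,\ )$, and $H_\lambda\in\fh$ is dual to $\lambda\in\fh^*$. The root vectors satisfy $(E_\alpha,E_{-\alpha})=1$, and the Lie algebra of $K$ is spanned by the elements $iH_\alpha$, $E_\alpha-E_{-\alpha}$ and $i(E_\alpha+E_{-\alpha})$. The letter $\gamma$ always denotes a simple root, and $r_\gamma$ is its reflection. Half the sum of the positive roots is $\rho$, and $w_0$ is the longest element of the Weyl group $W$. Set
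\[
\lambda_\alpha~=~2(\lambda,\alpha)/(\alpha,\alpha).
\]
We call $\lambda$ {\bf positive} if every $\lambda_\gamma$ is a positive real number. It is regular dominant integral if every $\lambda_\gamma$ is a positive integer.

\bigskip
The cells $\Sigma_w=NwB/B$ and $\Sigma^w=N_-wB/B$ have closures $X_w$ and $X^w$. The intersection $\Sigma_v\cap\Sigma^w$ is transversal. It is non-empty exactly when $w\le v$, and it is the point $wB$ when $v=w$. We write $[Y]$ for the current of integration over $Y$, and $\la\xi,\psi\ra=\int_X\xi\wedge\psi$. The classes of the $[X^w]$ form the basis of $H^\bullet(X,\C)$ dual to the cycles $X_v$.

\bigskip
For $Z\in\fg$, let $V_Z$ be the real vector field that generates the action of $\exp(tZ)$. Write $V_Z=Z'+Z''$, where $Z'$ is of type $(1,0)$ and $Z''=\overline{Z'}$. The field $Z'$ is holomorphic and depends $\C$-linearly on $Z$. We set $\theta_\lambda=V_{2iH_\lambda}$ for $\lambda\in\fa^*$, and extend this $\C$-linearly to $\lambda\in\fh^*$. Contractions follow the rule $i_{U\wedge V}=i_Vi_U$. Finally, $\Pi$ is the projection to $K/T$ of $\Lambda^R-\Lambda^L$, the difference of the right and left invariant bi-vector fields on $K$ defined by
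\[
\Lambda~=~\frac12\sum_{\alpha>0}(E_\alpha-E_{-\alpha})\wedge i(E_\alpha+E_{-\alpha}).
\]

\section{The averages $\sw$ of Schubert varieties}
\label{sec_av}

Let $\Omega_v$ be the symplectic form of the leaf $\Sigma_v$, and let $\mu_v=\Omega_v^{l(v)}/l(v)!$. Write $\phi_v^\lambda=\la\phi_v,2iH_\lambda\ra$, extended $\C$-linearly in $\lambda$. We use the following facts from \cite[Theorems 2.1 and 3.4, Proposition 2.11, Corollary 3.5, Remark 4.4]{lu}.

\begin{thm}[Lu]
\label{thm_lu}
There are smooth maps $k_\gamma:\C\to K\cap Br_\gamma B$ with the following properties. Let $v=r_{\gamma_1}\cdots r_{\gamma_p}$ be reduced, and put $\alpha_j=r_{\gamma_1}\cdots r_{\gamma_{j-1}}(\gamma_j)$.

a) The map $(z_1,\dots,z_p)\mapsto k_{\gamma_1}(z_1)\cdots k_{\gamma_p}(z_p)B$ is an orientation preserving diffeomorphism $\C^p\to\Sigma_v$ which sends $0$ to $vB$. It is holomorphic if $p=1$. The torus $T$ acts on $z_j$ with weight $\alpha_j$.

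b) We have $i_{\theta_\lambda}\Omega_v=d\phi^\lambda_v$, and
\[
\Omega_v=\sum_{j=1}^p\frac{i}{(\alpha_j,\alpha_j)}\,\frac{dz_j\wedge d\bar z_j}{1+|z_j|^2},
\qquad
\phi_v^\lambda=-\sum_{j=1}^p\lambda_{\alpha_j}\log(1+|z_j|^2).
\]

c) Let $\dot w_0\in K$ represent $w_0$, and let $a(n)$ be the $A$-component of $\dot w_0^{-1}n\dot w_0$ for $n\in N$. Then $e^{\phi^\lambda_{w_0}}(nw_0B)=a(n)^{2w_0\lambda}$. The form $e^{\phi^\rho_{w_0}}\mu_{w_0}$ extends to a $K$-invariant volume form on $X$.
\end{thm}

For positive $\lambda$, part b) shows that
\begin{equation}
\label{eq_m}
m_{v,\lambda}~:=~c_v(\lambda)\,e^{\phi_v^\lambda}\mu_v~=~\prod_{j=1}^p\frac{\lambda_{\alpha_j}}{\pi}\,\frac{dx_j\wedge dy_j}{(1+|z_j|^2)^{\lambda_{\alpha_j}+1}}
\end{equation}
is a probability measure on $\Sigma_v$. Here $z_j=x_j+iy_j$. We regard $m_\lambda=m_{w_0,\lambda}$ as a measure on $X$, and also as a measure on $N$ via $n\mapsto nw_0B$.

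\begin{lem}
\label{lem_m}
1) There are smooth functions $f_\gamma\ge0$ on $X$ such that, for all $\lambda\in\fh^*$,
\[
e^{\phi^\lambda_{w_0}}\mu_{w_0}~=~\Big(\prod_\gamma f_\gamma^{\lambda_\gamma-1}\Big)\,e^{\phi^\rho_{w_0}}\mu_{w_0}\qquad\text{on }\Sigma_{w_0}.
\]
In particular, $m_\lambda$ is a smooth form on $X$ if $\lambda$ is regular dominant integral.

2) For positive $\lambda$, the image of $m_\lambda$ under $n\mapsto nwB$ is $m_{w,\lambda}$.
\end{lem}

\pf
1) Let $\omega_\gamma$ be the fundamental weight. Take the irreducible module of highest weight $-w_0\omega_\gamma$, with a $K$-invariant inner product and a unit highest weight vector $\eta$, and set
\[
f_\gamma(gB)~=~|\la g\eta,\dot w_0\eta\ra|^2\,/\,\|g\eta\|^2 .
\]
For $g=n\dot w_0$ the numerator is $1$ and the denominator is $a(n)^{-2w_0\omega_\gamma}$. Hence $f_\gamma=\exp\phi_{w_0}^{\omega_\gamma}$ on the big cell. The formula follows since $\phi^\lambda_{w_0}$ is linear in $\lambda$.

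2) Choose a reduced word for $w_0$ whose first $l=l(w)$ letters are a reduced word for $w$. If $nw_0B$ has coordinates $(z_j)$, then $nw_0B=kk'B$, where $k=k_{\gamma_1}(z_1)\cdots k_{\gamma_l}(z_l)$ and $k'\in Bw^{-1}w_0B$. Therefore
\[
kB~\in~nw_0Bw_0wB/B~=~n\Sigma^w .
\]
Also $kB\in\Sigma_w=n\Sigma_w$, so $kB=nwB$. Thus our map is the projection to the first $l$ coordinates, and (\ref{eq_m}) gives the result.
\qed

\begin{dfn}
{\em For positive $\lambda$ and $w\in W$, set
\[
\sw~=~\int_N n_*[X^w]\;dm_\lambda(n).
\]}
\end{dfn}

All translates of $X^w$ have the same volume for a K\"ahler metric, so the integral converges. It is a closed strongly positive current of type $(l(w),l(w))$ in the class of $[X^w]$. Note that $\sigma^{w_0}_\lambda=m_\lambda$.

\bigskip
Let $\tau_\gamma:X\to G/P_\gamma$ be the $\mathbb{P}^1$-bundle attached to $\gamma$, and let
\[
D_\gamma~=~\tau_\gamma^*\,(\tau_\gamma)_* .
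\]
On cohomology this is the operator of \cite{bgg,dz}. We use it on smooth forms and on currents, where it is weakly continuous. Since $\tau_\gamma$ is equivariant and has even dimensional fibers, $D_\gamma$ commutes with the action of $G$, with $d$, and with every contraction $i_{V_Z}$, $Z\in\fg$.

\begin{prop}
\label{prop_bgg}
Let $\lambda$ be positive. Then $D_\gamma\sw=\sigma_\lambda^{wr_\gamma}$ if $wr_\gamma<w$, and $D_\gamma\sw=0$ otherwise. Consequently, if $w^{-1}w_0=r_{\gamma_1}\cdots r_{\gamma_q}$ is reduced, then
\begin{equation}
\label{eq_bgg}
\sw~=~D_{\gamma_1}\cdots D_{\gamma_q}\,m_\lambda .
\end{equation}
If $\lambda$ is regular dominant integral, $\sw$ is a smooth, $T$-invariant, strongly positive form.
\end{prop}

\pf
If $wr_\gamma<w$, then $\tau_\gamma$ maps $X^w$ birationally onto its image, and the preimage of this image is $X^{wr_\gamma}$. Hence $D_\gamma[X^w]=[X^{wr_\gamma}]$. Otherwise $X^w$ is a union of fibers, and $D_\gamma[X^w]=0$. Translating by $n$ and integrating gives the first assertion, and (\ref{eq_bgg}) follows from it. The last assertion follows from (\ref{eq_bgg}) and Lemma \ref{lem_m}.
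\qed

We next pull these forms back to submanifolds.

\begin{thm}
\label{thm_cells}
Let $\lambda$ be regular dominant integral, and let $Y\subset X$ be a locally closed complex submanifold. Then $Y$ is transversal to $n\Sigma^w$ for almost all $n$, and
\begin{equation}
\label{eq_crofton}
\sw|_Y~=~\int_N[Y\cap n\Sigma^w]\;dm_\lambda(n).
\end{equation}
In particular, for every $v\in W$,
\[
\sw|_{\Sigma_v}~=~\int_N n_*[\Sigma_v\cap X^w]\;dm_\lambda(n).
\]
This form is non-zero if and only if $w\le v$, and for $v=w$ it is
\begin{equation}
\label{eq_own}
\sw|_{\Sigma_w}~=~c_w(\lambda)\,e^{\la\phi_w,\,2iH_\lambda\ra}\mu_w .
\end{equation}
\end{thm}

\pf
Take a reduced word as in (\ref{eq_bgg}). Let $M$ be the variety of chains $(x_0,\dots,x_q)\in X^{q+1}$ with $\tau_{\gamma_j}(x_{j-1})=\tau_{\gamma_j}(x_j)$ for all $j$. Let $\pr$ and $\pr'$ be the projections to $x_0$ and $x_q$. Each is an iterated $\mathbb{P}^1$-bundle, and (\ref{eq_bgg}) says that $\sw=\pr_*\pr'^*m_\lambda$.

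Let $M^\circ$ be the open set where $x_{j-1}\ne x_j$ for all $j$. It has full measure in each fiber of $\pr$. Since the word is reduced, $(\pr,\pr')$ identifies $M^\circ$ with the $G$-orbit of $(wB,w_0B)$ in $X\times X$. Put $M_Y=M^\circ\cap\pr^{-1}(Y)$. For a compactly supported test form $\psi$ on $Y$ we then have
\[
\int_Y\sw\wedge\psi~=~\int_{M_Y}\pr'^*m_\lambda\wedge\pr^*\psi ,
\]
and the integral on the right converges absolutely.

The stabilizer of $w_0B$ is $B_-$. So the fiber of $\pr':M_Y\to X$ over $nw_0B$ is $Y\cap n\Sigma^w$, and $nw_0B$ is a regular value exactly when this intersection is transversal. The critical values have measure zero by Sard's theorem, and $\pr'^*m_\lambda$ vanishes at the critical points. Fubini's theorem now gives (\ref{eq_crofton}).

For $Y=\Sigma_v$ we have $Y\cap n\Sigma^w=n(\Sigma_v\cap\Sigma^w)$, and $\Sigma_v\cap\Sigma^w$ is open and dense in $\Sigma_v\cap X^w$. An average of non-zero positive currents is non-zero, which gives the criterion $w\le v$. For $v=w$ the intersection is the point $nwB$, and (\ref{eq_own}) is part 2) of Lemma \ref{lem_m}.
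\qed

\section{The Bruhat-Poisson structure and its harmonic forms}
\label{sec_bruhat}

We first express $\Pi$ through the holomorphic action of $G$. Let $\{H_j\}$ be an orthonormal basis of $\fa$.

\begin{lem}
\label{lem_pi}
The components of $\Pi$ by type are $\Pi^{2,0}=i\sum_{\alpha>0}E_\alpha'\wedge E_{-\alpha}'$, its conjugate $\Pi^{0,2}$, and
\[
\Pi^{1,1}~=~-i\Big(2\sum_{\alpha>0}E_\alpha'\wedge E_\alpha''+\sum_jH_j'\wedge H_j''\Big).
\]
In particular, $i_\Pi$ commutes with every $D_\gamma$.
\end{lem}

\pf
The projection of $\Lambda^R$ is $\frac12\sum_{\alpha>0} V_{E_\alpha-E_{-\alpha}}\wedge V_{i(E_\alpha+E_{-\alpha})}$. Expanding, we find that it equals
\[
\Pi^{2,0}+\Pi^{0,2}-i\sum_{\alpha>0}\big(E_\alpha'\wedge E_\alpha''-E_{-\alpha}'\wedge E_{-\alpha}''\big),
\]
with $\Pi^{2,0}$ as in the statement. At the base point $eB$ this is $i\sum_{\alpha>0}E'_{-\alpha}\wedge E''_{-\alpha}$. The projection of $\Lambda^L$ is the $K$-invariant bi-vector field with the same value at $eB$.

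The vectors $E_{\pm\alpha}$ and $H_j$ form an orthonormal basis for a $K$-invariant Hermitian form on $\fg$. Hence
\[
i\sum_{\alpha>0}\big(E_\alpha'\wedge E_\alpha''+E_{-\alpha}'\wedge E_{-\alpha}''\big)+i\sum_jH_j'\wedge H_j''
\]
is $K$-invariant. It has the required value at $eB$, so it is the projection of $\Lambda^L$. Subtracting gives the formulas. They exhibit $i_\Pi$ as a combination, with constant coefficients, of products of operators $i_{V_Z}$, and these commute with $D_\gamma$.
\qed

Both $\Pi$ and $\theta_\lambda$ are tangent to the cells. So the equations (\ref{eq_harm}) make sense on $\Sigma_v$, and a smooth $\lambda$-harmonic form on $X$ pulls back to one on $\Sigma_v$. The next observation is made in \cite[Section 2]{el} for a general symplectic manifold.

\begin{lem}
\label{lem_top}
For any $\lambda\in\fh^*$, the smooth $\lambda$-harmonic forms of top degree on $\Sigma_v$ are the constant multiples of $e^{\phi_v^\lambda}\mu_v$.
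\end{lem}

\pf
Let $p=l(v)\ge1$. We have $i_\Pi\mu_v=\Omega_v^{p-1}/(p-1)!$, so for any function $f$,
\[
d\,i_\Pi(f\mu_v)-i_{\theta_\lambda}(f\mu_v)~=~(df-f\,d\phi_v^\lambda)\wedge\Omega_v^{p-1}/(p-1)!\,.
\]
This vanishes if and only if $df=f\,d\phi_v^\lambda$.
\qed

\begin{prop}
\label{prop_exist}
For every positive $\lambda$ and every $w\in W$, the current $\sw$ is $\lambda$-harmonic on $X$.
\end{prop}

\pf
The operators $D_\gamma$ commute with $d$, $i_\Pi$ and $i_{\theta_\lambda}$. By (\ref{eq_bgg}) it is therefore enough to treat $m_\lambda$.

By Theorem \ref{thm_lu} b), the form $e^{\phi^\lambda_{w_0}}\mu_{w_0}$ defines a current on $X$ which depends holomorphically on $\lambda$ in the region where all $\mathrm{Re}\,\lambda_\gamma>0$. If all $\mathrm{Re}\,\lambda_\gamma>2$, it is a $C^1$ form on $X$ by Lemma \ref{lem_m}. It then satisfies (\ref{eq_harm}) on the big cell by Lemma \ref{lem_top}, and hence on $X$ by continuity. By analytic continuation, (\ref{eq_harm}) holds as an equation of currents throughout the region.
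\qed

Smoothness, on the other hand, forces $\lambda$ to be integral.

\begin{prop}
\label{prop_nec}
Let $\lambda\in\fh^*$. If some K\"ahler class of $X$ has a smooth $\lambda$-harmonic representative $\xi$, then $\lambda$ is regular dominant integral.
\end{prop}

\pf
Pull $\xi$ back to $X_{r_\gamma}\cong\mathbb{P}^1$, where its integral is not zero. By Lemma \ref{lem_top} it equals $c\,(1+|z|^2)^{-\lambda_\gamma-1}dx\wedge dy$ with $c\ne0$. In the coordinate $\zeta=1/z$ its density is
\[
c\,|\zeta|^{2(\lambda_\gamma-1)}(1+|\zeta|^2)^{-\lambda_\gamma-1}.
\]
This is smooth at $\zeta=0$ only if $\lambda_\gamma-1$ is a non-negative integer.
\qed

\section{The Hodge theorem}
\label{sec_hodge}

The system (\ref{eq_harm}) is not elliptic. For forms of pure type, however, it implies a second order equation, which says that the form is stationary for a diffusion on $B$.

\bigskip
For $\lambda\in\fa^*$, regard elements of the Lie algebra of $B$ as real left invariant vector fields on $B$, and set
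\[
{\cal L}_\lambda~=~\frac12\sum_{\alpha>0}\big(E_\alpha^2+(iE_\alpha)^2\big)+\frac14\sum_j\big(H_j^2+(iH_j)^2\big)-H_\lambda .
\]

\begin{lem}
\label{lem_L}
Let $\lambda\in\fa^*$, let $\xi$ be a $\lambda$-harmonic current of type $(p,q)$, and let $\psi$ be a smooth form. Then the smooth function $F(b)=\la b_*\xi,\psi\ra$ on $B$ satisfies ${\cal L}_\lambda F=0$.
\end{lem}

\pf
Since $\xi$ is closed and of pure type, $\partial\xi=\bar\partial\xi=0$. For a holomorphic vector field $U$, the Lie derivative is $L_U=\partial i_U+i_U\partial$, and $i_U$ anti-commutes with $\bar\partial$. The conjugate statements hold for $\bar U$. Thus
\[
\partial\bar\partial\, i_{\bar U}i_U\xi~=~-\bar\partial\partial\, i_{\bar U}i_U\xi~=~\bar\partial\, i_{\bar U}L_U\xi~=~L_{\bar U}L_U\xi .
\]
By Lemma \ref{lem_pi}, this gives $\partial\bar\partial\, i_{\Pi^{1,1}}\xi=-i\Delta\xi$, where
\[
\Delta~=~2\sum_{\alpha>0}L_{E_\alpha'}L_{E_\alpha''}+\sum_jL_{H_j'}L_{H_j''}.
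\]
Now $\theta_\lambda=2iH_\lambda'-2iH_\lambda''$. The components of types $(p-1,q)$ and $(p,q-1)$ of the equation $d\,i_\Pi\xi=i_{\theta_\lambda}\xi$ are therefore
\[
\bar\partial\, i_{\Pi^{1,1}}\xi+\partial\, i_{\Pi^{2,0}}\xi=2i\;i_{H_\lambda'}\xi,
\qquad
\partial\, i_{\Pi^{1,1}}\xi+\bar\partial\, i_{\Pi^{0,2}}\xi=-2i\;i_{H_\lambda''}\xi .
\]
Apply $\partial$ to the first and $\bar\partial$ to the second. The terms containing $\Pi^{2,0}$ and $\Pi^{0,2}$ disappear, and we get $-\Delta\xi=2L_{H_\lambda'}\xi=2L_{H_\lambda''}\xi$. Hence
\begin{equation}
\label{eq_stat}
\Delta\xi+L_{V_{H_\lambda}}\xi~=~0 .
\end{equation}
Finally, $L_{Z'}L_{Z''}=\frac14(L_{V_Z}^2+L_{V_{iZ}}^2)$, and the left invariant field $Z$ acts on $F$ by replacing $\xi$ with $-L_{V_Z}\xi$. So (\ref{eq_stat}) gives ${\cal L}_\lambda F=0$.
\qed

\begin{thm}
\label{thm_unique}
Let $\lambda$ be positive. Let $\xi$ be a continuous form of pure type on $X$ which is $\lambda$-harmonic as a current. Then
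\[
\xi~=~\sum_{w\in W}\Big(\int_{X_w}\xi\Big)\,\sw ,
\]
where the integral over $X_w$ is zero unless $\xi$ has type $(l(w),l(w))$.
\end{thm}

\pf
Let $b_t$, $t\ge0$, be the left invariant diffusion on $B$ with generator ${\cal L}_\lambda$ and $b_0=e$. It is defined for all time \cite{ito}. If $F$ is bounded and smooth and ${\cal L}_\lambda F=0$, then $F(b_t)$ is a bounded local martingale, so
\begin{equation}
\label{eq_mean}
F(e)~=~\E\,F(b_t)\qquad\text{for all }t.
\end{equation}
Write $b_t=n_th_t$ with $n_t\in N$ and $h_t\in H$. The projection $B\to A$ is a homomorphism. So the logarithm of the $A$-component of $h_t$ is a Euclidean Brownian motion with drift $-H_\lambda$. Since $\lambda$ is positive, almost surely
\begin{equation}
\label{eq_contract}
|h_t^\gamma|\longrightarrow0\qquad\text{for every simple root }\gamma .
\end{equation}

We claim that the law of $n_t$ converges to $m_\lambda$. By Proposition \ref{prop_exist} and Lemma \ref{lem_L}, identity (\ref{eq_mean}) applies to $b\mapsto\la b_*m_\lambda,\psi\ra$ for every smooth function $\psi$ on $X$. In other words, if $u\in N$ has law $m_\lambda$ and is independent of the diffusion, then
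\[
b_t\,u\,w_0B~=~n_t\,(h_tuh_t^{-1})\,w_0B
\]
again has law $m_\lambda$. By (\ref{eq_contract}), $h_tuh_t^{-1}\to e$ almost surely. The claim follows.

Now fix a smooth form $\psi$, and define functions on $B$ and on $N$ by
\[
F(b)=\la b_*\xi,\psi\ra,
\qquad
F_\infty(n)=\sum_w\Big(\int_{X_w}\xi\Big)\,\la n_*[X^w],\psi\ra .
\]
The function $F_\infty$ is bounded and continuous. By part 1) of Proposition \ref{prop_diag}, $F$ is bounded, so (\ref{eq_mean}) applies to it by Lemma \ref{lem_L}. We have $F(nh)=\la h_*\xi,n^*\psi\ra$. By part 2) of Proposition \ref{prop_diag}, this tends to $F_\infty(n)$ when all $|h^\gamma|\to0$. By part 1), the convergence is uniform for $n$ in compact sets.

Let $t\to\infty$ through the integers. The laws of the $n_t$ converge and so are tight. Together with (\ref{eq_contract}), this shows that the bounded variables $F(b_t)-F_\infty(n_t)$ tend to $0$ in probability. Therefore
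\[
\la\xi,\psi\ra~=~F(e)~=~\lim_{t\to\infty}\E\,F_\infty(n_t)~=~\int_NF_\infty\,dm_\lambda~=~\sum_w\Big(\int_{X_w}\xi\Big)\la\sw,\psi\ra .
\]
\qed

We can now state the main theorem.

\begin{thm}
\label{thm_main}
Let $\lambda\in\fh^*$.

1) Every class in $H^\bullet(X,\C)$ has a smooth $\lambda$-harmonic representative if and only if $\lambda$ is regular dominant integral.

2) For such $\lambda$, every continuous $\lambda$-harmonic form of type $(p,q)$ is smooth. It is zero if $p\ne q$, and each class in $H^{2p}(X,\C)$ contains exactly one $\lambda$-harmonic form of type $(p,p)$.

3) For such $\lambda$, the one in the class of $[X^w]$ is the strongly positive form
\[
\sw~=~c_{w_0}(\lambda)\int_N n_*[X^w]\;e^{\la\phi_{w_0},\,2iH_\lambda\ra}\mu_{w_0},
\]
and its pull-back to $\Sigma_w$ is $c_w(\lambda)\,e^{\la\phi_w,\,2iH_\lambda\ra}\mu_w$.
\end{thm}

\pf
The condition in 1) is necessary by Proposition \ref{prop_nec}. If it holds, the $\sw$ are smooth and $\lambda$-harmonic by Propositions \ref{prop_bgg} and \ref{prop_exist}, and their classes form a basis of the cohomology. By Theorem \ref{thm_unique} they span the continuous $\lambda$-harmonic forms of pure type. The last formula is (\ref{eq_own}).
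\qed

\begin{rem}
\label{rem_sharp}
{\em
Neither hypothesis in the uniqueness statement can be dropped. If $f$ is a smooth $T$-invariant function, then $df$ is exact and $\lambda$-harmonic, but it is not of pure type unless it vanishes. The Dirac measure $\delta$ at $eB$ is $\lambda$-harmonic, because $\Pi$ and $\theta_\lambda$ vanish at $eB$. So $\delta-m_\lambda$ is a non-zero exact $\lambda$-harmonic current of pure type.
}
\end{rem}

Let $P\supset B$ be a parabolic subgroup, with projection $\tau:X\to G/P$. The Bruhat-Poisson structure of $G/P$ is the image of $\Pi$, and $\lambda$-harmonic forms on $G/P$ are again defined by (\ref{eq_harm}).

\begin{cor}
\label{cor_gp}
If $\lambda$ is regular dominant integral, every class in $H^{2p}(G/P,\C)$ has a unique smooth $\lambda$-harmonic representative of type $(p,p)$. For a Schubert class it is the $m_\lambda$-average of the translates of the corresponding opposite Schubert variety.
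\end{cor}

\pf
The map $\tau^*$ is injective on currents and commutes with $d$, $i_\Pi$ and $i_{\theta_\lambda}$. So uniqueness follows from Theorem \ref{thm_main}. If $w$ is a minimal coset representative, then $X^w=\tau^{-1}(\tau X^w)$. Hence the average of the translates of $[\tau X^w]$ pulls back to $\sw$. It is therefore smooth and $\lambda$-harmonic.
\qed

\section{Kostant's forms and equivariant cohomology}
\label{sec_kost}

We need only the following properties of Kostant's forms, normalized as in \cite[Section 4]{lu}. The form $s^w$ has type $(l(w),l(w))$, and
\begin{equation}
\label{eq_periods}
\int_{X_v}s^w~=~\delta_{vw}\,c_w(\rho)^{-1}\qquad\text{if }l(v)=l(w).
\end{equation}
These facts are due to Kostant \cite{ko} and Kostant and Kumar \cite{kk}; see \cite[Theorem 4.1]{lu}. Evens and Lu \cite{el} proved that $s^w$ satisfies $ds^w=0$ and $d\,i_\Pi s^w=i_\theta s^w$. Here $\theta$ is the modular vector field, defined by $i_\theta m=d\,i_\Pi m$ for a $K$-invariant volume form $m$. By Theorem \ref{thm_lu} c) and Lemma \ref{lem_top}, $\theta=\theta_\rho$. So $s^w$ is $\rho$-harmonic.

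\begin{thm}
\label{thm_kostant}
Let $dk$ be the Haar probability measure of $K$. On all of $X$,
\begin{equation}
\label{eq_kostant}
s^w~=~\Big(\prod_{\alpha>0,\ w^{-1}\alpha<0}\frac{\pi}{(\rho,\alpha)}\Big)\int_Kk_*[X^w]\;dk .
\end{equation}
Moreover:

1) The form $s^w$ is strongly positive. For every locally closed complex submanifold $Y\subset X$ of dimension $l(w)$,
\[
\int_Ys^w~=~c_w(\rho)^{-1}\int_K\#(Y\cap k\Sigma^w)\;dk .
\]

2) We have $D_\gamma s^w=-\dfrac{\pi}{(\rho,w\gamma)}\,s^{wr_\gamma}$ if $wr_\gamma<w$, and $D_\gamma s^w=0$ otherwise.

3) Every continuous $\rho$-harmonic form of pure type is a linear combination of the $s^w$. In particular it is $K$-invariant.
\end{thm}

\pf
Theorem \ref{thm_unique} and (\ref{eq_periods}) give $s^w=c_w(\rho)^{-1}\sigma^w_\rho$. The translate $gX^w$ depends only on the point $gw_0B$, and $m_\rho$ is the image of $dk$ under $k\mapsto kw_0B$. This proves (\ref{eq_kostant}).

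Part 1) follows from Proposition \ref{prop_bgg} and (\ref{eq_crofton}), by monotone convergence. Part 2) follows from Proposition \ref{prop_bgg}, since $c_w(\rho)=-c_{wr_\gamma}(\rho)\,(\rho,w\gamma)/\pi$ when $wr_\gamma<w$. Part 3) is Theorem \ref{thm_unique}.
\qed

\begin{exam}
\label{exam_sl3}
{\em
For $G=SL(3,\C)$, the $K$-invariant $4$-forms on $X$ make up a space of dimension $3$. They are all closed, since there are no invariant $5$-forms, whereas $\dim H^4(X,\C)=2$. So the two sides of (\ref{eq_kostant}) cannot be identified merely by noting that they are invariant and cohomologous.
}
\end{exam}

\bigskip
For the rest of this section, $\lambda$ is regular dominant integral. Then $2iH_\lambda$ generates a circle $S_\lambda\subset T$. We compute $S_\lambda$-equivariant cohomology with the differential $d-u\,i_{\theta_\lambda}$ on invariant forms. With $l=l(w)$, set
\[
\sw(u)~=~e^{u\,i_\Pi}\sw,\qquad\qquad\kappa^w_\lambda~=~\frac1{l!}\,i_\Pi^{\,l}\,\sw~\in~C^\infty(X).
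\]
Given a reduced word $v=r_{\gamma_1}\cdots r_{\gamma_p}$, let ${\cal R}(w,v)$ be the set of subsets $J\subset\{1,\dots,p\}$ whose letters form a reduced word for $w$. The roots $\alpha_j$ are those of Theorem \ref{thm_lu}.

The case $\lambda=\rho$ of the next theorem is due to Evens and Lu \cite{el}, and we identify the class as they do.

\begin{thm}
\label{thm_equi}
The form $\sw(u)$ is equivariantly closed. It represents the restriction to $S_\lambda$ of the $T$-equivariant Schubert class of $X^w$, and
\begin{equation}
\label{eq_billey}
\kappa^w_\lambda(vB)~=~\sum_{J\in{\cal R}(w,v)}\ \prod_{j\in J}\frac{(\lambda,\alpha_j)}{\pi}.
\end{equation}
As $\lambda$ varies, these forms determine the $T$-equivariant Schubert class.
\end{thm}

\pf
On the big cell,
\[
e^{u\,i_\Pi}m_\lambda~=~c_{w_0}(\lambda)\,u^{l(w_0)}\exp\big(\phi^\lambda_{w_0}+\Omega_{w_0}/u\big).
\]
This is annihilated by $d-u\,i_{\theta_\lambda}$, because $i_{\theta_\lambda}\Omega_{w_0}=d\phi^\lambda_{w_0}$. By continuity, $e^{u\,i_\Pi}m_\lambda$ is equivariantly closed on $X$. Applying the operators in (\ref{eq_bgg}), which commute with $d$, $i_{\theta_\lambda}$ and $i_\Pi$, we see that $\sw(u)$ is equivariantly closed.

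The equivariant Schubert class is characterized by having integral $\delta_{vw}$ over $X_v$ for all $v\in W$. The pull-back of $\sw(u)$ to $\Sigma_v$ is $e^{u\,i_\Pi}(\sw|_{\Sigma_v})$. If $l(v)>l(w)$, it has no component of top degree. If $l(v)\le l(w)$ and $v\ne w$, it vanishes by Theorem \ref{thm_cells}. If $v=w$, its integral is $1$. This identifies the class.

By \cite{ajs,bi}, the $T$-equivariant Schubert class restricts at $vB$ to $\sum_J\prod_{j\in J}\alpha_j$. Restriction to $S_\lambda$ replaces each root $\alpha$ by $\epsilon\,u\,(\lambda,\alpha)$, with a constant $\epsilon$ that does not depend on $\alpha$. Taking $v=w=r_\gamma$ and using (\ref{eq_own}), we find $\epsilon=1/\pi$. This proves (\ref{eq_billey}).

Finally, an equivariant class is determined by the polynomials to which it restricts at the fixed points, and the regular dominant integral weights are Zariski dense in $\fh^*$.
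\qed

Lu noted that (\ref{eq_lu}) makes $\int_{\Sigma_w}s^w$ an integral of Duistermaat-Heckman type. The following theorem gives such a formula on all the larger cells.

\begin{thm}
\label{thm_dh}
Let $w\le v$, $l=l(w)$ and $p=l(v)$. For all $t>0$,
\[
\int_{\Sigma_v}e^{t\phi_v^\lambda}\;\sw\wedge\frac{\Omega_v^{p-l}}{(p-l)!}
~=~\frac{1}{t^{p-l}(1+t)^l}\sum_{J\in{\cal R}(w,v)}\ \prod_{j\notin J}\frac{\pi}{(\lambda,\alpha_j)} .
\]
\end{thm}

\pf
Write $\phi=\phi_v^\lambda$ and $\kappa=\kappa^w_\lambda$. For any $2j$-form $\beta$ on $\Sigma_v$,
\begin{equation}
\label{eq_trace}
\beta\wedge\frac{\Omega_v^{p-j}}{(p-j)!}~=~\frac{i_\Pi^{\,j}\beta}{j!}\;\mu_v .
\end{equation}
So the integral in question is $\int e^{tx}d\nu(x)$, where $\nu=\phi_*(\kappa\mu_v)$. The function $\phi$ is proper with values in $(-\infty,0]$, so $\nu$ is a Radon measure supported in that half-line.

For $\chi\in C_c^\infty(\R)$, the form
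\[
\chi(\phi+\Omega_v)~=~\sum_j\chi^{(j)}(\phi)\,\Omega_v^j/j!
\]
has compact support in $\Sigma_v$ and is annihilated by $d-i_{\theta_\lambda}$. Let $\eta$ be any smooth invariant form on $\Sigma_v$ annihilated by $d-i_{\theta_\lambda}$, with component $\eta_0$ in degree zero. The only zero of $\theta_\lambda$ on $\Sigma_v$ is $vB$. Extend $\eta\wedge\chi(\phi+\Omega_v)$ by zero to the sphere $\C^p\cup\{\infty\}$. The localization formula \cite[Chapter 7]{bgv} gives
\[
\int_{\Sigma_v}\eta\wedge\chi(\phi+\Omega_v)~=~C\,\eta_0(vB)\,\chi(0),
\]
with $C$ independent of $\eta$ and $\chi$. By Theorem \ref{thm_lu} b), $\phi_*\mu_v$ is $c_v(\lambda)^{-1}$ times the $p$-th convolution power of the indicator function ${\bf 1}$ of $(-\infty,0]$. Taking $\eta=1$, we conclude that $C=c_v(\lambda)^{-1}$.

Now take $\eta=\sw(1)$. By (\ref{eq_trace}), the top component of $\eta\wedge\chi(\phi+\Omega_v)$ is
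\[
\sum_{j=0}^l\binom lj\,\chi^{(p-l+j)}(\phi)\;\kappa\,\mu_v .
\]
Hence, for all $\chi$,
\[
\int\Big(\frac d{dx}\Big)^{p-l}\Big(1+\frac d{dx}\Big)^l\chi\;d\nu~=~\frac{\kappa(vB)}{c_v(\lambda)}\,\chi(0).
\]
This ordinary differential equation for $\nu$ has only one solution that vanishes on $(0,\infty)$. It is $\kappa(vB)/c_v(\lambda)$ times the convolution of $p-l$ copies of ${\bf 1}$ and $l$ copies of $e^x{\bf 1}$. Taking its Laplace transform and using (\ref{eq_billey}) completes the proof.
\qed

\begin{exam}
{\em
Take $G=SL(3,\C)$, $\lambda=\rho$, $w=r_{\gamma_1}$ and $v=r_{\gamma_2}r_{\gamma_1}$, and put $c=(\rho,\gamma_1)/\pi$. Here $\sigma^w_\rho$ is the pull-back of the Fubini-Study form of $\mathbb{P}^2$. With $t_j=\log(1+|z_j|^2)$, one finds on $\Sigma_v$ that
\[
\phi_v^\rho=-t_1-2t_2,\qquad\kappa^w_\rho=c\,e^{-t_2}(1+e^{-t_1}).
\]
The image of $\mu_v$ in the $(t_1,t_2)$-quadrant is $c^{-2}dt_1dt_2$. So the integral in Theorem \ref{thm_dh} is
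\[
\frac1c\cdot\frac1{2t+1}\Big(\frac1t+\frac1{t+1}\Big)~=~\frac{1}{c\,t(1+t)},
\]
in agreement with the theorem.
}
\end{exam}

\section{Appendix: The degeneration of the diagonal}
\label{sec_app}

It is well known that the diagonal of $X\times X$ degenerates to $\bigcup_wX_w\times X^w$; see \cite{br}, and \cite{hl} for the analogue in Morse theory. We prove the version for currents that was used in Section \ref{sec_hodge}. Fix a K\"ahler metric on $X$, and let $\|\cdot\|$ be the supremum norm on forms.

\begin{prop}
\label{prop_diag}
Let $\xi$ and $\psi$ be continuous forms on $X$.

1) There is a constant $C$, depending only on the metric, such that $|\la g_*\xi,\psi\ra|\le C\|\xi\|\,\|\psi\|$ for all $g\in G$.

2) If $h_k\in H$ and $|h_k^\gamma|\to0$ for every simple root $\gamma$, then
\[
\la(h_k)_*\xi,\psi\ra~\longrightarrow~\sum_{w\in W}\Big(\int_{X_w}\xi\Big)\Big(\int_{X^w}\psi\Big).
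\]
\end{prop}

\pf
Let $\Gamma_g=\{(x,gx)\}\subset X\times X$ be the graph of $g$. Then
\[
\la g_*\xi,\psi\ra~=~\int_{\Gamma_g}\pr_1^*\xi\wedge\pr_2^*\psi .
\]
The graph is a complex submanifold homologous to the diagonal. So its volume does not depend on $g$, which proves 1).

For 2), the currents $[\Gamma_{h_k}]$ have bounded mass. It is thus enough to show that every subsequential limit $\Gamma$ equals $\sum_w[X_w\times X^w]$.

Let $(x,y)$ lie in the support of $\Gamma$, with $x\in\Sigma_w$. After passing to a subsequence, there are points $x_k\to x$ with $h_kx_k\to y$. The map $(u,u')\mapsto uu'wB$ identifies
\[
(N\cap wN_-w^{-1})\times(N_-\cap wN_-w^{-1})
\]
with an open neighborhood of $\Sigma_w$. So for large $k$ we can write $x_k=u_ku_k'wB$, where $u_k\in N$ is bounded and $u_k'\in N_-$. Then
\[
h_kx_k~=~(h_ku_kh_k^{-1})\cdot h_ku_k'wB .
\]
The first factor tends to $e$, and $h_ku_k'wB\in X^w$. Hence $y\in X^w$.

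Thus $\Gamma$ is a closed positive current of bidimension $(\dim X,\dim X)$, supported on the variety $\bigcup_wX_w\times X^w$ of pure dimension $\dim X$. By the support theorem \cite[Chapter III, \S2]{de}, it has the form $\sum_wa_w[X_w\times X^w]$. It is also cohomologous to the diagonal. By the K\"unneth formula, the classes of the $X_w\times X^w$ are linearly independent and their sum is the class of the diagonal. So every $a_w$ equals $1$.
\qed

\end{document}
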